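\documentclass{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb {R}}
\def\T{\mathbb {T}}
\def\Z{\mathbb {Z}}
\def\cH{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Carron's counterexample without elliptic estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Carron disproved a conjecture of E. Bueler with a manifold whose de Rham
cohomology is not represented by weighted $L^2$ harmonic forms, whatever the
complete metric and the weight. We derive his theorem from Stokes' formula and
the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Weighted $L^2$ harmonic forms}
Let $(M^n,g)$ be an oriented Riemannian manifold without boundary. A smooth
positive measure on $M$ has the form $d\mu=e^{2h}d\vol_g$ with
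$h\in C^\infty(M)$. A differential form $\alpha$ belongs to $L^2_\mu$ when
$$\|\alpha\|_\mu^2=\int_M|\alpha|^2e^{2h}\,d\vol_g$$
is finite. We write $\cH^k_\mu(M)$ for the space of $k$-forms
$\alpha\in L^2_\mu$ with $d\alpha=0$ and $d^*(e^{2h}\alpha)=0$. These forms are
smooth and closed, so taking de Rham classes gives a natural map
\begin{equation}\label{natural}
\cH^k_\mu(M)\longrightarrow H^k(M,\R).
\end{equation}
On a closed manifold it is an isomorphism, by Hodge theory. Bueler \cite{Bu}
proposed an extension to open manifolds, whose cohomological part reads as
follows.

\medskip
{\bf Conjecture.} {\em If $M$ is connected and complete, with a lower bound on
its Ricci curvature, and if the density of $\mu$ is the heat kernel
$\rho_t(\cdot,x_0)$, where $t>0$ and $x_0\in M$, then \eqref{natural} is an
isomorphism in every degree.}
\medskip

Weighted Hodge theorems do hold under other assumptions on the geometry and the
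weight \cite{AS,Y,He}. However, Carron \cite{Ca} showed that on some manifolds
no weight works. We give a new proof of his result, in a form that requires
neither harmonicity nor completeness.

\begin{theorem}\label{main}
For every $n$ there is a connected oriented $n$-manifold $M$ with the following
property. Given any Riemannian metric, any smooth positive measure $\mu$ and any
degree $0<k<n$, some class in $H^k(M,\R)$ contains no form in $L^2_\mu$. In
particular, the map \eqref{natural} is not onto.
\end{theorem}

For $n\le1$ there is no degree to consider, so let $n\ge2$. Put $\T=\R/\Z$ and
take a copy $T_p$ of $\T^2$ for each $p\in\Z$. Form the oriented connected sum
$$\Sigma=\cdots\#\,T_{-1}\,\#\,T_0\,\#\,T_1\,\#\cdots,$$
using in each copy the same two disjoint closed discs inside the square
$Q=(-\frac14,\frac14)^2$. The example is
$$M=\T^{n-2}\times\Sigma .$$
Since $\Sigma$ is an infinite cyclic cover of a closed surface of genus $2$, this
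is one of the manifolds of \cite{Ca}. A metric lifted from the compact quotient
is complete with bounded curvature, so the conjecture fails on $M$.

Carron bounds the periods of a harmonic form on a sequence of cycles, and then
builds a closed form whose periods grow too fast. His bound is a pointwise
estimate, obtained from the Bochner--Weitzenb\"ock formula, a Sobolev inequality
of Saloff-Coste and Moser iteration. Miller \cite{Mi} gave another proof, valid
whenever the $k$-th Betti number is infinite. He represents homology classes by
submanifolds, using theorems of Thom and Whitney, and bounds the periods by
elliptic estimates and the Sobolev embedding. Both authors need regularity
estimates because a cycle has measure zero, so that integration over it is not
continuous on $L^2_\mu$.

We keep Carron's manifold and his idea of summing closed forms with fast growing
coefficients, but we test against compactly supported closed forms instead of
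cycles. This pairing is continuous on $L^2_\mu$, and the regularity estimates
become unnecessary. The pairing itself is classical: it is the usual tool for
proving de Rham's lemma that an $L^2$ limit of exact forms is exact (see
\cite[\S2.1]{He} for the weighted case).

\section{A bound on the pairing with closed forms}

In this section $M^n$ is any oriented Riemannian manifold and
$d\mu=e^{2h}d\vol_g$. For a smooth form $\eta$ with compact support, set
$$C(\eta)=\Bigl(\int_M|\eta|^2e^{-2h}\,d\vol_g\Bigr)^{1/2}.$$
This number is finite, and it is positive if $\eta\ne0$.

\begin{proposition}\label{bound}
Let $\psi$ and $\alpha$ be cohomologous smooth closed $k$-forms, with
$\alpha\in L^2_\mu$. Then every smooth closed $(n-k)$-form $\eta$ with compact
support satisfies
$$\Bigl|\int_M\psi\wedge\eta\Bigr|\le C(\eta)\,\|\alpha\|_\mu .$$
\end{proposition}

\begin{proof}
Write $\psi-\alpha=d\beta$. Then $(\psi-\alpha)\wedge\eta=d(\beta\wedge\eta)$,
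which has integral zero by Stokes' formula, since $\beta\wedge\eta$ has compact
support. As $\alpha\wedge\eta=\pm\langle\alpha,*\eta\rangle\,d\vol_g$ and
$|{*\eta}|=|\eta|$, the Cauchy--Schwarz inequality gives
\[
\Bigl|\int_M\psi\wedge\eta\Bigr|=\Bigl|\int_M\alpha\wedge\eta\Bigr|
\le\int_M\bigl(e^{h}|\alpha|\bigr)\bigl(e^{-h}|\eta|\bigr)\,d\vol_g
\le C(\eta)\,\|\alpha\|_\mu .\qedhere
\]
\end{proof}

\section{Proof of the theorem and further remarks}

\subsection{Proof of Theorem \ref{main}}
Fix a metric and a measure $\mu$ on $M=\T^{n-2}\times\Sigma$, and a degree
$0<k<n$. Let $\theta_1,\dots,\theta_{n-2}$ be the coordinates of $\T^{n-2}$ and
$x,y$ those of $T_p$. Choose $f\in C^\infty(\T)$ with integral $1$ that vanishes
on $[-\frac13,\frac13]$. On $\T^{n-2}\times T_p$ define
$$\psi_p=d\theta_1\wedge\dots\wedge d\theta_{k-1}\wedge f(x)\,dx,\qquad
\eta_p=f(y)\,dy\wedge d\theta_k\wedge\dots\wedge d\theta_{n-2},$$
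where empty products are omitted. These forms are closed, of degrees $k$ and
$n-k$. They vanish near $\T^{n-2}\times\overline Q$, so they extend by zero to
smooth closed forms on $M$, supported in $K_p=\T^{n-2}\times(T_p\setminus Q)$.
The sets $K_p$ are compact, pairwise disjoint, and form a locally finite family.
Hence $\psi_q\wedge\eta_p=0$ for $q\ne p$, while with the product orientation
$$\int_M\psi_p\wedge\eta_p=\int_{\T^2}f(x)f(y)\,dx\,dy=1 .$$
The locally finite sum
$$\psi=\sum_{p\ge1}p\,C(\eta_p)\,\psi_p$$
is a smooth closed $k$-form. If its class contained a form $\alpha\in L^2_\mu$,
Proposition \ref{bound} would give
\begin{equation}\label{absurd}
p\,C(\eta_p)=\int_M\psi\wedge\eta_p\le C(\eta_p)\,\|\alpha\|_\mu .
\end{equation}
Thus $\|\alpha\|_\mu\ge p$ for every $p\ge1$, which is impossible. \qed

\subsection{Further remarks}
The same argument gives Miller's generalization \cite{Mi}, again without
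completeness. In place of the explicit forms we use Poincar\'e duality
\cite[Theorem 13.5]{MT}: on an oriented $n$-manifold, the pairing
$([\psi],[\eta])\mapsto\int_M\psi\wedge\eta$ identifies $H^k(M,\R)$ with the
algebraic dual of the compactly supported de Rham cohomology $H^{n-k}_c(M,\R)$.

\begin{proposition}
Let $M^n$ be an oriented manifold with $\dim H^k(M,\R)=\infty$. For any
Riemannian metric and any smooth positive measure $\mu$, some class in
$H^k(M,\R)$ contains no form in $L^2_\mu$.
\end{proposition}

\begin{proof}
By duality $H^{n-k}_c(M,\R)$ is infinite dimensional. Choose compactly supported
closed forms $\eta_1,\eta_2,\dots$ whose classes in it are linearly independent.
Some linear functional takes the value $p\,C(\eta_p)$ on $[\eta_p]$ for every
$p$, and by duality it is the pairing with a closed $k$-form $\psi$. A form
$\alpha\in L^2_\mu$ in the class of $\psi$ would satisfy \eqref{absurd} for every
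$p$, which is impossible.
\end{proof}

Miller also allows components of finitely many different dimensions. In that
case one applies the proposition to the union of the components of a suitable
single dimension. Like the arguments of \cite{Ca,Mi}, ours says nothing about
the conjecture on manifolds whose Betti numbers are all finite.

\end{document}
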